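\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\fa}{\operatorname{fa}}
\newcommand{\DAG}{\textsf{\textup{DAG}}}
\newcommand{\MEC}{\textsf{\textup{MEC}}}
\allowdisplaybreaks

\begin{document}

\title[Sharp tails for the size of Markov equivalence classes]
{Sharp tails for the size of Markov equivalence classes of random directed acyclic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditional independence relations identify a directed acyclic graph only up to its Markov equivalence class. For a uniformly random directed acyclic graph on $n$ sites, we determine the probability that this class has at least $t$ elements up to universal constant factors, for all $n$ and $t$. The logarithm of this probability is asymptotic to $-\frac{\log 2}{2}(\log t/\log\log t)^2$ throughout the range $t\leq n!$, which answers a question of Schmid and Sly. For most values of $t$, including all factorials, we find the exact asymptotics, and show that a large class is caused by a single clique with no incoming edges.
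\end{abstract}
\maketitle

\section{Introduction}\label{sec:Introduction}

Two directed acyclic graphs (\DAG s) encode the same conditional independence relations precisely when they have the same undirected edges and the same $v$-structures \cite{VP}. The \DAG s which agree in this sense with a given graph $G$ form its \textbf{Markov equivalence class} (\MEC), denoted $M(G)$. The size of $M(G)$ measures how much of a causal structure is left open by observational data. How likely is it that a random \DAG{} has a large class, and what does the graph look like when it does? \\

For a uniformly chosen \DAG{} on $n$ labeled sites, Schmid and Sly \cite[Theorem 1.1]{SS} proved that, for all $n$ and all large $t$,
\begin{equation}\label{eq:SS}
\P_n(|M(G)|>t)\leq C\exp\big(-\log(t)^{1+\alpha}\big)
\end{equation}
with $\alpha=\frac1{20}$. They used cliques to see that $\alpha$ cannot exceed $1$, and asked whether it can be taken arbitrarily close to $1$. In this paper, we show that \eqref{eq:SS} holds for every $\alpha<1$ and fails for $\alpha=1$. This is a consequence of a formula for the tail which is accurate up to constant factors for every $n$ and $t$. The tail resembles a staircase. It drops by a factor of order $2^{-k}$ between $k!$ and roughly $2\cdot k!$, and is then asymptotically constant until $(k+1)!$.

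\subsection{Model and results}\label{sec:Results}

Let $\mathcal D_n$ be the set of \DAG s on the sites $[n]:=\{1,\dots,n\}$. We write $\P_n$ for the uniform measure on $\mathcal D_n$, and $\E_n$ for its expectation. The \textbf{skeleton} of a \DAG{} is its underlying undirected graph, and a $\boldsymbol v$\textbf{-structure} is an induced subgraph $a\to c\leftarrow b$. Thus $M(G)$ consists of the \DAG s with the skeleton and the $v$-structures of $G$, and $|M(G)|\leq n!$. A set of sites is \textbf{ancestral} if no edge enters it from outside. An \textbf{ancestral $\boldsymbol k$-clique} is an ancestral set of $k$ pairwise adjacent sites. Such a clique can be reordered freely within the class, and so it forces $|M(G)|\geq k!$.

By a result of Robinson \cite{R} and Stanley \cite{St}, there is a constant $A>0$ such that
\begin{equation}\label{eq:Robinson}
\gamma_n:=\frac{|\mathcal D_n|}{n!\,2^{\binom n2}}=(A+o(1))\rho^{-n},
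\end{equation}
where $\rho=1.488\ldots$ is the smallest positive zero of $\sum_{j\geq0}(-x)^j2^{-\binom j2}/j!$. With $\gamma_0=1$, we set
\begin{equation}\label{def:q}
q_{n,k}:=\frac{\gamma_{n-k}}{\gamma_n}\,2^{-\binom k2}\qquad\text{and}\qquad q_k:=\rho^k2^{-\binom k2}.
\end{equation}
We will see that $q_{n,k}$ is the expected number of ancestral $k$-cliques. By \eqref{eq:Robinson}, the ratio $q_{n,k}/q_k$ is bounded away from $0$ and $\infty$ for $0\leq k\leq n$, and it tends to $1$ as $n-k\to\infty$. Finally, for given $k$, we let
\begin{equation}\label{def:Y}
y_j:=j\Big/\binom kj\quad\text{for }0\leq j\leq k,\qquad Y:=y_B\quad\text{with }B\sim\operatorname{Bin}(k,\tfrac12),
\end{equation}
and we let $Y'$ be an independent copy of $Y$. Our main result is the following.

\begin{theorem}\label{thm:Main}
There exist universal constants $c,C>0$ such that for all integers $1\leq k<n$ and all $k!<t\leq(k+1)!$,
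\begin{equation}\label{eq:Main}
c\,\rho^k2^{-\binom k2}\,\Phi_{n,k}(t)\leq\P_n(|M(G)|\geq t)\leq C\rho^k2^{-\binom k2}\,\Phi_{n,k}(t),
\end{equation}
where
\[
\Phi_{n,k}(t):=\P\Big(k!\,\big(1+Y+Y'\mathbf 1_{\{n\geq k+2\}}\big)\geq t\Big)\in[2^{-k},1].
\]
\end{theorem}

The theorem covers all $1<t\leq n!$, and outside this range the tail equals $1$ or $0$. The factor $\rho^k2^{-\binom k2}$ is the cost of an ancestral $k$-clique. A further site with $j$ parents, all in the clique, adds $k!\,y_j$ members to the class, and two such sites suffice to capture the order of the tail. On the flat parts of the staircase, we also identify the constant and the typical graph.

\begin{theorem}\label{thm:Exact}
Uniformly in $2\leq k<n$ and $(2+\frac1k)\,k!\leq t\leq(k+1)!$, we have
\begin{equation}\label{eq:Exact}
\P_n(|M(G)|\geq t)=\big(1+O(k^{15}2^{-k})\big)\,q_{n,k+1}.
\end{equation}
Moreover, given $|M(G)|\geq t$, with probability $1-O(k^22^{-k/2})$ the graph $G$ has exactly one ancestral $(k+1)$-clique and satisfies $1\leq|M(G)|/(k+1)!\leq1+2^{-k/2}$.
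\end{theorem}

In particular, $\P_n(|M(G)|\geq k!)\sim\rho^k2^{-\binom k2}$ when $k$ and $n-k$ go to infinity. Next, we record the decay of the tail and the growth of the moments on a logarithmic scale.

\begin{corollary}\label{cor:Log}
As $t\to\infty$, uniformly over all $n$ with $n!\geq t$,
\begin{equation}\label{eq:Log}
\log\P_n(|M(G)|\geq t)=-\Big(\frac{\log2}{2}+o(1)\Big)\Big(\frac{\log t}{\log\log t}\Big)^2.
\end{equation}
Hence \eqref{eq:SS} holds for some $C$ if and only if $\alpha<1$. Furthermore, as $\theta\to\infty$,
\begin{equation}\label{eq:Moments}
\log\sup_{n}\E_n\big[|M(G)|^\theta\big]=(1+o(1))\frac{(\theta\log\theta)^2}{2\log2}.
\end{equation}
\end{corollary}

\begin{remark}
In Theorem \ref{thm:Exact}, the factor $2+\frac1k$ cannot be replaced by $2-\frac1k$. Indeed, $y_{k-1}=1-\frac1k$, so by Theorem \ref{thm:Main} the tail at $(2-\frac1k)k!$ is at least of order $kq_{n,k+1}$. For $k!<t<(2+\frac1k)k!$, we determine the order of the tail, but not its leading constant.
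\end{remark}

\subsection{Related work}\label{sec:Related}

The structure of a single Markov equivalence class is well understood. Chickering \cite{C} showed that its members are connected by reversals of covered edges, and Andersson, Madigan and Perlman \cite{AMP} characterized the essential graphs which represent the classes. We use both descriptions. Gillispie and Perlman \cite{GP} computed the distribution of the class size for up to ten sites. He, Jia and Yu \cite{HJY} count the members of a class by splitting according to a source, an idea which we borrow in Lemma \ref{lem:Moral}. Formulas for nearly complete graphs can be found in \cite{HJY,HY}, and a polynomial-time counting algorithm in \cite{WBL}. \\

For random graphs, the closest work is \cite{SS}, where \eqref{eq:SS} is derived from a tower decomposition and estimates on non-collider edges. It is also shown there that the ratio between the numbers of \MEC s and \DAG s has a positive limit. To our knowledge, \eqref{eq:SS} was the best tail bound for the uniform measure so far. Katz, Shanmugam, Squires and Uhler \cite{KSSU} study dense Erd\H os--R\'enyi graphs oriented along a linear order, and prove that the expected logarithm of the class size converges. They grow the graph one sink at a time, and observe that the class size and the set of undirected edges are monotone along the way. We adopt this way of revealing the graph, and combine it with an exact formula for the increments and a comparison to $\P_n$. Engel and Schmid \cite{ES} follow the essential graph site by site in uniform and preferential attachment graphs, and obtain moment and tail bounds for these models. In sparse random \DAG s, the classes are typically large, as shown by Jahn, Eberhardt and Schulman \cite{JES}.

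\subsection{Outline of the paper}\label{sec:Outline}

In Section \ref{sec:Covered}, we describe how a class changes when a sink is added, and deduce deterministic bounds on its size. In Section \ref{sec:Comparison}, we compare $\P_n$ with a model of independent parent sets. The $i^{\textup{th}}$ site changes the class size noticeably with probability about $2^{-i}$, while the comparison on $i$ sites costs only a factor $\rho^i$, where $\rho<2$. In Section \ref{sec:Rooted}, we show that classes of size at least $k!$ are negligible unless one of their members has an ancestral $k$-clique. We study the class size in the presence of such a clique in Section \ref{sec:GivenClique}, and prove the main results in Section \ref{sec:Proofs}.

Throughout, $c$ and $C$ denote positive universal constants which may change from line to line, and all implicit constants are universal.

\section{Markov equivalence classes and covered edges}\label{sec:Covered}

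This section is deterministic. For a site $v$ of a \DAG{} $H$, let $\pa_H(v)$ be its set of parents, and call $\fa_H(v):=\pa_H(v)\cup\{v\}$ its \textbf{family}. An edge $u\to v$ is \textbf{covered} if $\pa_H(v)=\fa_H(u)$. Reversing a covered edge yields a \DAG{} in the same class \cite[Lemma 1]{C}. By acyclicity, distinct sites have distinct families, so each site is the head of at most one covered edge. A \textbf{covered path} is a directed path of covered edges, possibly consisting of a single site.

\subsection{Essential graphs}

Let $U(G)$ be the undirected graph on the sites of $G$ formed by the edges whose direction is not constant on $M(G)$, and let $\omega(G)$ be the size of its largest clique. The \textbf{essential graph} is obtained from $G$ by forgetting the directions on $U(G)$. By \cite[Theorem 4.1]{AMP}, the graph $U(G)$ is chordal, and the essential graph contains neither a partially directed cycle nor an induced subgraph $a\to b-c$. We call an orientation of an undirected graph \textbf{moral} if it is acyclic and has no $v$-structures. The cited result has the following standard consequences.
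\begin{itemize}
\item[(U1)] Every edge of the skeleton within a component of $U(G)$ belongs to $U(G)$. All sites of a component have the same parents outside of this component.
\item[(U2)] The members of $M(G)$ are obtained by choosing an arbitrary moral orientation of $U(G)$ and keeping all other edges of $G$.
\end{itemize}

\begin{lemma}\label{lem:Cliques}
A covered path in a member of $M(G)$ has at most $\omega(G)$ sites. For every clique $K$ of $U(G)$, there are at least $|K|!$ members of $M(G)$ in which $K$ is the set of sites of a covered path and no edge of $U(G)$ enters $K$ from outside. In particular, $|M(G)|\geq\omega(G)!$.
\end{lemma}

\begin{proof}
The families increase along a covered path, so its sites are pairwise adjacent. Its edges are reversible, and hence its sites form a clique of $U(G)$ by (U1).

A chordal graph which is not complete has two non-adjacent sites whose neighborhoods are cliques \cite{D}. We can therefore delete the sites of $U(G)$ outside of $K$ one by one, each having a clique as its neighborhood when it is deleted. List first $K$ in any order, and then the deleted sites in reverse order. Directing the edges along this list gives a moral orientation of $U(G)$, and thus a member of $M(G)$ by (U2). By (U1), the parents of a site of $K$ are then its predecessors in $K$ together with a set which is the same for all sites of $K$. Hence $K$ forms a covered path.
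\end{proof}

\subsection{Adding a sink}

For a \DAG{} $H$ and a set $N$ of its sites, let $\ell_H(N)$ be the number of covered paths in $H$ which end in a site with family $N$. Thus $\ell_H(N)=0$ unless $N=\fa_H(u)$ for some $u$, in which case $\ell_H(N)\leq|N|$ is the number of sites on the longest covered path ending in $u$. For the $j^{\textup{th}}$ site of a topological order, this number is at most $j$. Therefore
\begin{equation}\label{eq:SumEll}
\sum_N\ell_H(N)\leq\binom i2\qquad\text{if $H$ has $i-1$ sites.}
\end{equation}

\begin{lemma}\label{lem:Extension}
Let $v$ be a sink of $G$ with parent set $N$, and let $F=G-v$. Deleting $v$ maps $M(G)$ onto $M(F)$, and each $H\in M(F)$ has exactly $1+\ell_H(N)$ extensions to a member of $M(G)$. In one of them, $v$ is a sink. In each of the others, the children of $v$ form a covered path $c_j\to\dots\to c_1$ of $H$ with
\begin{equation}\label{eq:Families}
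\fa_H(c_i)=N\setminus\{c_1,\dots,c_{i-1}\}\qquad\text{for all }i\in[j].
\end{equation}
\end{lemma}

\begin{proof}
Induced subgraphs of equivalent \DAG s on the same sites are equivalent. Fix $H\in M(F)$ and attach $v$ as a sink with parents $N$. The result lies in $M(G)$, since the $v$-structures containing a sink are determined by the skeleton. Let $c_j\to\dots\to c_1$ be a covered path of $H$ with $\fa_H(c_1)=N$, which is equivalent to \eqref{eq:Families}. Then we can reverse $c_1\to v,\dots,c_j\to v$ in this order, as each edge is covered at the time of its reversal. This gives $\ell_H(N)$ further extensions.

Conversely, take an extension in which $v$ has a non-empty set of children $D\subseteq N$, and let $u\in D$. The edge $v\to u$ is absent from $G$, so it lies in no $v$-structure, and thus $\pa_H(u)\subseteq N$. Likewise, the edge $u\to v$ of $G$ lies in no $v$-structure, so $u$ is adjacent to all other sites of $N$. Hence $D$ is a clique, which $H$ orders as $c_j\to\dots\to c_1$. The sites of $N\setminus D$ are parents of $v$, so by acyclicity they are parents of all sites of $D$. This proves \eqref{eq:Families}.
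\end{proof}

\begin{corollary}\label{cor:Extension}
In the setting of Lemma \ref{lem:Extension}, we have $U(F)=U(G)-v$ and
\begin{equation}\label{def:W}
|M(G)|-|M(F)|=W_F(N):=\sum_{H\in M(F)}\ell_H(N).
\end{equation}
Each $H\in M(F)$ has at most $\omega(G)$ extensions. If $\omega(G)>\omega(F)\geq1$, then $\omega(G)=\omega(F)+1$ and $v$ is the head of a covered edge of $G$.
\end{corollary}

\begin{proof}
The first two claims are immediate from Lemma \ref{lem:Extension}. When $v$ is attached to $H$ as a sink, it ends a covered path with $1+\ell_H(N)$ sites, so the third claim follows from Lemma \ref{lem:Cliques}. If $\omega(G)>\omega(F)\geq1$, then $U(G)$ has a maximum clique $Q\cup\{v\}$, where $Q$ is a maximum clique of $U(F)$. Let $u$ be the last site of $Q$ in $G$. By (U2), a site and its parents within its component form a clique of $U(G)$. By maximality, this clique is $Q\cup\{v\}$ for $v$, and $Q$ for $u$. Together with (U1), this gives $\pa_G(v)=\fa_G(u)$.
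\end{proof}

\subsection{Graphs with few active sites}

An \textbf{ordered} \DAG{} is a \DAG{} $G$ on a set $[m]$ whose edges all point from smaller to larger sites. We let $N_i:=\pa_G(i)$. For $H\in M(G)$, we denote by $H_i$ the subgraph induced on $[i]$, and we set $X_i:=|M(G_i)|$, with $X_0=1$. Lemma \ref{lem:Extension} then applies to each step from $G_{i-1}$ to $G_i$. We say that $H$ \textbf{branches} at $i$ if $\ell_{H_{i-1}}(N_i)\geq1$, and that $H$ \textbf{turns} at $i$ if $i$ is not a sink of $H_i$. Note that $H$ can only turn where it branches.

A site $i$ is \textbf{active} if $i=1$, if $i$ is the head of a covered edge of $G$, or if $X_i>(1+i^{-5})X_{i-1}$. This property depends only on $G_i$. For $b\geq1$, the inactive sites larger than $b$ together multiply the class size by at most
\begin{equation}\label{eq:Inactive}
\prod_{i>b}(1+i^{-5})\leq1+b^{-4}\leq2.
\end{equation}
An active site multiplies it by at most $\omega(G)$. We will need a better bound for the first few active sites, and we start with an estimate on moral orientations. Set $f(e):=\prod_{j=1}^e(j+1)!$, with $f(0)=1$.

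\begin{lemma}\label{lem:Moral}
Let $w,e\geq0$ be integers. A graph with at most $w+e$ sites and no clique of size $w+1$ has at most $f(e)\,w!$ moral orientations.
\end{lemma}

\begin{proof}
We use induction on $w+e$, noting that moral orientations restrict to moral orientations of induced subgraphs. The claim is clear if $w=0$ or $e=0$. Let $w,e\geq1$. By induction, we may assume that there are exactly $w+e$ sites. If some site has degree less than $e$, deleting it gives the bound $2^ef(e-1)w!\leq f(e)w!$. So suppose that all degrees are at least $e$.

Consider the moral orientations in which a given site $v$ is a source. Let $N$ be the set of neighbors of $v$, and $N'$ the set of remaining sites other than $v$. Every edge between $N$ and $N'$ points towards $N'$, as otherwise it forms a $v$-structure with an edge leaving $v$. The orientation is thus determined by its restrictions to $N$ and $N'$. Note that $N$ contains no clique of size $w$, and that $|N|+|N'|=w-1+e$.

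If $N'=\emptyset$, we get at most $f(e)(w-1)!$ orientations. If $1\leq|N'|\leq e$, we get at most $f(e-1)(w-1)!\,e!$. The latter bound also holds for $|N'|>e$, because then $|N|\geq e$ implies $|N|!\,|N'|!\leq(w-1)!\,e!$. Let $z$ be the number of sites with $N'=\emptyset$. Since there is no clique of size $w+1$, we have $z\leq w-1$, and so $w+e-z\leq(e+1)(w-z)$. Summing over $v$, the number of moral orientations is at most
\[
(w-1)!\,\big(zf(e)+(w-z)(e+1)!\,f(e-1)\big)=f(e)\,w!\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:FewActive}
Let $w\geq1$ and $a\geq0$ be integers, and let $G$ be an ordered \DAG{} with $\omega(G)\leq w$ and at most three active sites larger than $a+w$. Then $|M(G)|\leq2f(a+6)\,w!$.
\end{proposition}

\begin{proof}
Set $b=a+w$, and let $I$ be the set of inactive sites larger than $b$. We first bound the number of members which branch somewhere in $I$. For $i\in I$, at most $2(X_i-X_{i-1})\leq2i^{-5}|M(G)|$ members of $M(G_i)$ branch at $i$, since $1+\ell\leq2\ell$ for $\ell\geq1$. Each of them has at most $w^3$ extensions to $M(G)$ which branch at no larger site of $I$. The number of members which branch in $I$ is therefore at most
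\[
2w^3|M(G)|\sum_{i>b}i^{-5}\leq\tfrac12|M(G)|.
\]

It remains to count the members $H$ which branch nowhere in $I$. Let $T$ consist of $[b]$, of the active sites $v>b$, and, for each such $v$, of the largest element of $N_v\cap I$ if there is one. Then $|T|\leq w+a+6$. We claim that $H$ differs from $G$ only on edges within $T$. Given the claim, $H$ is determined by a moral orientation of the subgraph of $U(G)$ induced on $T$, and Lemma \ref{lem:Moral} finishes the proof.

To see the claim, suppose that $H$ contains an edge $v\to u$ with $u<v$. Then $H$ turns at $v$, so $v\notin I$, and thus $v\in T$. Assume that $u\notin T$. Then $u\in N_v\cap I$, and there is some $u'\in N_v\cap I$ with $u'>u$. Let $c_1,c_2,\dots$ be the children of $v$ in $H_v$, numbered as in Lemma \ref{lem:Extension}, and write $u=c_j$. Since $H$ does not turn at $u'$, the site $u'$ is not a parent of $u$. By \eqref{eq:Families}, we get $u'=c_i$ for some $i<j$. Let $l\in\{i+1,\dots,j\}$ be minimal with $c_l<u'$. Since $c_{i+1},\dots,c_{l-1}>u'$, it follows from \eqref{eq:Families} that
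\[
\fa_{H_{u'-1}}(c_l)=\fa_{H_{v-1}}(c_l)\cap[u'-1]=\pa_{H_{v-1}}(u')\cap[u'-1]=N_{u'}.
\]
Hence $H$ branches at $u'\in I$, a contradiction.
\end{proof}

\section{Comparison with independent parent sets}\label{sec:Comparison}

We now reveal a uniform \DAG{} along a topological order. Let $F$ be an ordered \DAG{} on $[b]$, where $0\leq b\leq n$. An \textbf{ancestral copy} of $F$ in $G$ is a sequence $(v_1,\dots,v_b)$ of distinct sites which form an ancestral set, such that $i\mapsto v_i$ is an isomorphism from $F$ to the induced subgraph. Let $\P_n^F$ be the measure $\P_n$ conditioned on $(1,\dots,b)$ being an ancestral copy of $F$. Under $\P^F_n$, the graph $G-[b]$ is a uniform \DAG{} on $n-b$ sites, and independently, each edge from $[b]$ to its complement is present independently with probability $\frac12$.

A \textbf{listing} of $G$ is an ordered \DAG{} obtained by relabeling $G$ along a topological order. Under $\P_n^F$, we only admit relabelings which fix each site of $[b]$. Once a listing is chosen, we apply the notation of Section \ref{sec:Covered} to it. Finally, let $\Q^F$ denote the law of, and the expectation for, the infinite ordered \DAG{} with $G_b=F$ in which the sets $N_i\subseteq[i-1]$ for $i>b$ are independent and uniform. By \eqref{eq:SumEll}, every $H\in M(G_{i-1})$ satisfies
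\begin{equation}\label{def:Beta}
\Q^F\big[\ell_H(N_i)\,\big|\,G_{i-1}\big]\leq\beta_i:=\binom i22^{-(i-1)}\qquad\text{for }i>b.
\end{equation}
The next lemma rests on the same count as the recursion for $|\mathcal D_n|$ in \cite{R}.

\begin{lemma}\label{lem:Transfer}
Let $b\leq m\leq n$, and let $F'$ be an ordered \DAG{} on $[m]$ with $F'_b=F$. Under $\P_n^F$, the expected number of ancestral copies of $F'$ which start with $(1,\dots,b)$ equals $q_{n,m}/q_{n,b}$. Given that a fixed sequence is such a copy, $G$ has the law $\P_n^{F'}$ up to relabeling. Moreover, for every function $\phi\geq0$,
\begin{equation}\label{eq:Transfer}
\E_n^F\Big[\max_{\textup{listings}}\phi(G_m)\Big]\leq C\rho^{m-b}\,\Q^F[\phi(G_m)].
\end{equation}
\end{lemma}

\begin{proof}
A fixed sequence of $m$ sites is an ancestral copy of $F'$ in exactly $2^{m(n-m)}|\mathcal D_{n-m}|$ graphs. The expected number of copies is thus
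\[
\frac{(n-b)!}{(n-m)!}\cdot\frac{2^{m(n-m)}|\mathcal D_{n-m}|}{2^{b(n-b)}|\mathcal D_{n-b}|}=\frac{\gamma_{n-m}}{\gamma_{n-b}}\,2^{\binom b2-\binom m2}=\frac{q_{n,m}}{q_{n,b}}.
\]
The second claim holds by symmetry. By \eqref{eq:Robinson}, the above expression is at most $C\rho^{m-b}\Q^F(G_m=F')$. Multiplying by $\phi(F')$ and summing over $F'$ gives \eqref{eq:Transfer}.
\end{proof}

Let $\mathcal S$ be the set of sources of $G-[b]$, and $\sigma:=|\mathcal S|$. The number of sources of a uniform \DAG{} was studied by Liskovets \cite{L}. We only need the following bounds.

\begin{lemma}\label{lem:Sources}
Under $\P^F_n$, each moment of $\sigma$ is bounded uniformly in $n$ and $F$, and $\P_n^F(\sigma\geq j)\leq C2^{-j}$ for all $j$. If $n\geq b+2$, then $\P_n^F(\sigma\geq2)\geq c$.
\end{lemma}

\begin{proof}
A sequence of $j$ distinct sources is an ancestral copy of the edgeless graph on $[j]$. By Lemma \ref{lem:Transfer}, the $j^{\textup{th}}$ factorial moment of $\sigma$ equals $q_{n-b,j}\leq Cq_j$ for $j\leq n-b$, and it vanishes otherwise. This gives the upper bounds. The lower bound follows from the Cauchy--Schwarz inequality applied to $\sigma(\sigma-1)$.
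\end{proof}

\begin{lemma}\label{lem:Active}
For all $j\geq0$, the $\P_n^F$-probability that some listing has at least $j$ active sites larger than $b$ is at most
\begin{equation}\label{eq:Active}
\big(C(b+j)^7\big)^j\,2^{\binom b2-\binom{b+j}2}.
\end{equation}
If $b\geq1$, the expected number of covered edges with head outside of $[b]$ is at most $Cb2^{-b}$, and the expected number of those with both ends outside of $[b]$ is at most $C2^{-b}$.
\end{lemma}

\begin{proof}
Under $\Q^F$ and given $G_{i-1}$, a fixed site $u<i$ satisfies $N_i=\fa_G(u)$ with probability $2^{-(i-1)}$. By \eqref{eq:Transfer}, the two expectations are thus bounded by $C\sum_{i>b}\rho^{i-b}i2^{-i}$ and $C\sum_{i>b}\rho^{i-b}(i-b)2^{-i}$, respectively. Since $\rho<2$, this gives the last two claims.

Together with \eqref{def:W}, \eqref{def:Beta} and Markov's inequality, we also see that, given $G_{i-1}$, the site $i$ is active with $\Q^F$-probability at most $i^72^{-(i-1)}$. Let $j\geq1$, and write the first $j$ active sites larger than $b$ as $i_l=b+l+g_l$ with $g_l\geq0$, so that $i_l\leq(b+j)(1+g_l)$. Applying \eqref{eq:Transfer} with $m=i_j$, the probability in question is at most
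\[
C\sum_{g_1,\dots,g_j\geq0}\rho^{j+g_j}\prod_{l=1}^ji_l^7\,2^{-(i_l-1)}\leq C\,2^{\binom b2-\binom{b+j}2}\Big(\rho(b+j)^7\sum_{g\geq0}(1+g)^7\Big(\frac\rho2\Big)^g\Big)^j.
\]
The last series converges, which proves \eqref{eq:Active}.
\end{proof}

We conclude this section by expanding the class size around $|M(F)|$. Define $R$ by
\begin{equation}\label{eq:Expansion}
|M(G)|=|M(F)|+\sum_{v\in\mathcal S}W_F(\pa_G(v))+R.
\end{equation}

\begin{lemma}\label{lem:Expansion}
Let $b\geq1$. Under $\P^F_n$, we have $R\geq0$, and for all $x>0$,
\begin{align}
\E_n^F\big[|M(G)|\big]&\leq(1+Cb^22^{-b})\,|M(F)|,\label{eq:Mean}\\
\P_n^F\big(R\geq x|M(F)|\big)&\leq C2^{-b}+Cb^44^{-b}x^{-1}.\label{eq:Remainder}
\end{align}
\end{lemma}

\begin{proof}
Fix a listing for every $G$, and let $X_m^{(j)}$ be the number of members of $M(G_m)$ which turn at $j$ or more sites larger than $b$. Then $X_m^{(0)}=X_m=X_b+X_m^{(1)}$. For $j\geq1$, Lemma \ref{lem:Extension} shows that $X_m^{(j)}-X_{m-1}^{(j)}$ is the sum of $\ell_H(N_m)$ over all $H$ counted by $X_{m-1}^{(j-1)}$. By \eqref{def:Beta}, we get
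\[
\Q^F\big[X_m^{(j)}-X_{m-1}^{(j)}\big]\leq\beta_m\,\Q^F\big[X_{m-1}^{(j-1)}\big].
\]
In particular, $\Q^F[X_m]\leq X_b\prod_i(1+\beta_i)\leq CX_b$, and then $\Q^F[X_m^{(1)}]\leq Cb^22^{-b}X_b$. We apply \eqref{eq:Transfer} to each increment and use $\sum_{m>b}\rho^{m-b}\beta_m\leq Cb^22^{-b}$ to obtain
\begin{equation}\label{eq:Turns}
\E_n^F\big[X_n^{(j)}\big]\leq C(b^22^{-b})^j\,|M(F)|\qquad\text{for }j\in\{1,2\}.
\end{equation}
The case $j=1$ is \eqref{eq:Mean}.

Next, we count the members which turn at a given $v>b$ and at no other site larger than $b$. Their number is the sum of $\ell_H(N_v)$ over the graphs $H\in M(G_{v-1})$ which arise from a member of $M(F)$ by adding sinks. In such a graph, the covered paths ending in $[b]$ are those of $H_b$, and each site $u>b$ has the family $\fa_G(u)$. The sum therefore equals $W_F(N_v)$ if $v\in\mathcal S$. If $v\notin\mathcal S$, it vanishes unless $G$ has a covered edge $u\to v$ with $u>b$. Hence $R\geq0$, and $R=X_n^{(2)}$ unless some covered edge has both ends outside of $[b]$. Now \eqref{eq:Remainder} follows from Lemma \ref{lem:Active}, \eqref{eq:Turns} and Markov's inequality.
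\end{proof}

\section{Large classes without an ancestral clique}\label{sec:Rooted}

We call $G$ \textbf{$\boldsymbol k$-rooted} if some member of $M(G)$ has an ancestral $k$-clique. The goal of this section is the following estimate. Its right-hand side is much smaller than $q_{k+1}=\rho2^{-k}q_k$, which will allow us to discard graphs that are not $k$-rooted for all $t$ between $k!$ and $(k+1)!$.

\begin{proposition}\label{pro:Rooted}
For all $1\leq k\leq n$, we have
\[
\P_n\big(|M(G)|\geq k!\text{ and $G$ is not $k$-rooted}\big)\leq Ck4^{-k}q_k.
\]
\end{proposition}

We first show that $\omega(G)$ must be close to $k$. We then move a maximum clique of $U(G)$ to the front of its component, and count the active sites which are needed to make up for its missing size.

\subsection{Classes with small cliques}

\begin{lemma}\label{lem:SmallClique}
For all sufficiently large $k$ and all $n$, we have
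\[
\P_n\big(|M(G)|\geq k!\text{ and }\omega(G)\leq k-k^{3/5}\big)\leq4^{-k}q_k.
\]
\end{lemma}

\begin{proof}
Set $w=\lfloor k-k^{3/5}\rfloor$, and take a listing of a graph with $\omega(G)\leq w$. By Corollary \ref{cor:Extension}, $\omega(G_i)$ is at most the number of active sites in $[i]$. Hence the $l^{\textup{th}}$ active site multiplies the class size by at most $\min(l,w)$. If there are at most $k+k^{1/6}$ active sites, then \eqref{eq:Inactive} and the bound $w/l\leq\exp(-(l-w)/k)$ for $w<l\leq k$ give
\[
|M(G)|\leq2k^{k^{1/6}}k!\prod_{l=w+1}^k\frac wl\leq2\,k!\,\exp\Big(k^{1/6}\log k-\frac12k^{1/5}\Big)<k!
\]
for large $k$. The event therefore requires at least $\lceil k+k^{1/6}\rceil$ active sites. By Lemma \ref{lem:Active} with $b=0$, its probability is at most $2^{-\binom k2-k^{7/6}+O(k\log k)}$.
\end{proof}

\subsection{Classes with a large clique}

Fix an integer $0\leq r<k^{3/5}$, and set $w=k-r$. Let $\mathcal E_r$ be the event that
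\[
k!\leq|M(G)|<(k+1)!,\qquad\omega(G)=w,\qquad G\text{ is not $k$-rooted}.
\]
For $a\geq0$, we call a listing \textbf{$\boldsymbol a$-adapted} if the sites $a+1,\dots,a+w$ form a covered path, and no edge of $U(G)$ joins them to $[a]$. Let $\mathcal E_{r,a}$ consist of the graphs in $\mathcal E_r$ with an $a$-adapted listing.

\begin{lemma}\label{lem:Reroot}
We have $\P_n(\mathcal E_r)\leq(k+1)^{r+1}\sum_{a\geq0}\P_n(\mathcal E_{r,a})$. The events $\mathcal E_{0,0}$ and $\mathcal E_{0,1}$ are empty.
\end{lemma}

\begin{proof}
The event $\mathcal E_r$ is a union of classes. Fix one of them, a clique $K$ of $U(G)$ of size $w$, and one of the $w!$ members provided by Lemma \ref{lem:Cliques}. In this member, all sites of $K$ have the same parents outside of $K$. By acyclicity, these parents and their ancestors form an ancestral set disjoint from $K$, say of size $a$. Listing this set first and $K$ next gives an $a$-adapted listing. Thus a fraction of at least $w!/(k+1)!\geq(k+1)^{-r-1}$ of the class lies in $\bigcup_a\mathcal E_{r,a}$.

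Now let $r=0$ and $a\leq1$. Since $G$ is not $k$-rooted, the covered path in an $a$-adapted listing is not ancestral. This forces $a=1$ and the presence of the edge $1\to2$. But this edge is covered and so belongs to $U(G)$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:ManyActive}
Let $k$ be sufficiently large, $1\leq r<k^{3/5}$ and $a\leq k^{2/3}$. Every $a$-adapted listing of a graph in $\mathcal E_r$ has at least $r+3-\frac34a$ active sites larger than $a+w$.
\end{lemma}

\begin{proof}
Let $J$ be the number of these sites, and note that $|M(G)|\geq k!\geq w!\,w^r$. Suppose first that $a<48$. We apply Proposition \ref{pro:FewActive} to the part of the listing before the fourth of these sites, or to the whole listing if $J\leq3$. Using Corollary \ref{cor:Extension} and \eqref{eq:Inactive} for the remaining sites, we get
\[
w!\,w^r\leq4f(53)\,w!\,w^{\max(J-3,0)}.
\]
Once $w>4f(53)$, this implies $\max(J-3,0)\geq r\geq1$, and so $J\geq r+3$.

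Now let $48\leq a\leq k^{2/3}$. The edges between $[a]$ and the covered path have the same direction in all members, so $X_{a+w}\leq a!\,w!$. Hence $w^r\leq2\,a!\,w^J$. For large $k$, we have $2\,a!\leq2k^{2a/3}\leq w^{11a/16}$. It follows that $J\geq r-\frac{11}{16}a\geq r+3-\frac34a$.
\end{proof}

\subsection{Summing over the cases}

\begin{proof}[Proof of Proposition \ref{pro:Rooted}]
By adjusting $C$, we may assume that $k$ is large. Fix $r$ and $a$, and set $b=a+w$. There are $2^{\binom{a+1}2}$ ordered \DAG s on $[b]$ whose last $w$ sites form a covered path. Suppose that every $a$-adapted listing of a graph in $\mathcal E_r$ has at least $j$ active sites larger than $b$. A union bound over the ancestral copies of these ordered \DAG s, using Lemmas \ref{lem:Transfer} and \ref{lem:Active}, gives
\begin{equation}\label{eq:Era}
\P_n(\mathcal E_{r,a})\leq C\rho^{k+a}\big(C(b+j)^7\big)^j\,2^{\binom{a+1}2-\binom{b+j}2}.
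\end{equation}
We can always take $j=0$. Since $\binom b2-\binom{a+1}2=\binom w2+a(w-1)$ and $\binom w2\geq\binom k2-rk$, this yields
\begin{equation}\label{eq:EraCrude}
\P_n(\mathcal E_{r,a})\leq Cq_k\,2^{rk-a(w-2)}.
\end{equation}
For $r=0$, we sum over $a\geq2$ and obtain $\P_n(\mathcal E_0)\leq Ck4^{-k}q_k$ from Lemma \ref{lem:Reroot}.

Let $1\leq r<k^{3/5}$. The sum of \eqref{eq:EraCrude} over $a>k^{2/3}$ is at most $2^{-3k}q_k$ for large $k$. For $a\leq k^{2/3}$, Lemma \ref{lem:ManyActive} allows us to take $j=\max(0,\lceil r+3-\frac34a\rceil)$. Then $j\leq r+3$ and $k+3+\frac a4\leq b+j\leq2k$, so that $\binom{b+j}2\geq\binom k2+3k+\frac{ak}4$. Hence \eqref{eq:Era} gives
\[
\P_n(\mathcal E_{r,a})\leq Cq_k\,2^{-3k}\,(Ck^7)^{r+3}\,\rho^a2^{\binom{a+1}2-ak/4}\leq2^{-3k+o(k)}q_k,
\]
uniformly in $r$ and $a$. Since also $(k+1)^{r+1}=2^{o(k)}$, Lemma \ref{lem:Reroot} shows that the events $\mathcal E_r$ with $1\leq r<k^{3/5}$ have total probability at most $2^{-3k+o(k)}q_k$.

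By Lemma \ref{lem:Cliques}, $|M(G)|<(k+1)!$ implies $\omega(G)\leq k$. Together with Lemma \ref{lem:SmallClique}, we have thus shown that
\[
\P_n\big(k!\leq|M(G)|<(k+1)!\text{ and $G$ is not $k$-rooted}\big)\leq Ck4^{-k}q_k.
\]
A graph which is not $k$-rooted is not $k'$-rooted for any $k'\geq k$. Summing the last bound over all $k'\geq k$ finishes the proof.
\end{proof}

\section{The size of the class given an ancestral clique}\label{sec:GivenClique}

In this section, $k$ is sufficiently large. We set $Z:=|M(G)|/k!$, and write $\P_{n,k}$ and $\E_{n,k}$ for $\P_n^F$ and $\E_n^F$ when $F$ is the complete ordered \DAG{} on $[k]$. The members of $M(F)$ are then the linear orders of $[k]$. For a set $N$ of size $j$, we have $\ell_H(N)=j$ if $N$ is an initial segment of $H$, and $\ell_H(N)=0$ otherwise. Hence
\begin{equation}\label{eq:WClique}
W_F(N)=j\cdot j!\,(k-j)!=k!\,y_j,
\end{equation}
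and under $\P_{n,k}$ the expansion \eqref{eq:Expansion} takes the form
\begin{equation}\label{eq:ZExpansion}
Z=1+\sum_{v\in\mathcal S}Y_v+\frac R{k!}\qquad\text{with }Y_v:=y_{|\pa_G(v)|}.
\end{equation}
Given $G-[k]$, the variables $(Y_v)_{v\in\mathcal S}$ are independent copies of $Y$. Our main task is to prove the following.

\begin{proposition}\label{pro:GivenClique}
For all $n>k$ and $k!<t\leq(k+1)!$, we have
\[
c\,\Phi_{n,k}(t)\leq\P_{n,k}(|M(G)|\geq t)\leq C\,\Phi_{n,k}(t).
\]
\end{proposition}

The difficulty is that the tail of $Y$ can drop by a factor of order $k$ at a single atom, so that small terms in \eqref{eq:ZExpansion} matter for $t$ just above such a jump. We will therefore add a site with a large value of $Y_v$ to the clique, and expand a second time.

\subsection{On the contribution of a single site}

Let $\Psi(x):=\P(Y\geq x)$ for $x\in\mathbb R$, and $p_j:=\binom kj2^{-k}$.

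\begin{lemma}\label{lem:Psi}
The following bounds hold:
\begin{align}
\Psi(x)&\leq k^22^{-k}/x&&\text{for }x>0,\label{eq:PsiUpper}\\
\Psi(x)&\geq\max\big(2^{-k},\tfrac14\min(1,2^{-k}/x)\big)&&\text{for }0<x\leq k,\label{eq:PsiLower}\\
\Psi(x/\lambda)&\leq C\lambda^C\Psi(x)&&\text{for }0<x\leq2^{-k/2},\ \lambda\geq1.\label{eq:Doubling}
\end{align}
\end{lemma}

\begin{proof}
Since $p_jy_j=j2^{-k}$, the bound \eqref{eq:PsiUpper} is Markov's inequality. For $k/2\leq j<k$, we have
\[
1\leq\frac{y_{j+1}}{y_j}=\frac{(j+1)^2}{j(k-j)}\leq2k,
\]
and $y_{k-j}\leq y_j$ for all $j\geq k/2$. For $0<x\leq k=y_k$, let $j(x)$ be the smallest integer $j\geq k/2$ with $y_j\geq x$. Then
\begin{equation}\label{eq:PsiBinomial}
\P(B\geq j(x))\leq\Psi(x)\leq2\,\P(B\geq j(x)).
\end{equation}
In particular, $\Psi(x)\geq2^{-k}$. If $j(x)=\lceil k/2\rceil$, then $\Psi(x)\geq\frac12$. Otherwise $y_{j(x)}\leq2kx$, and so $p_{j(x)}\geq2^{-k}/(4x)$. This proves \eqref{eq:PsiLower}.

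By iteration, it suffices to show \eqref{eq:Doubling} for $\lambda=2$. Let $j=j(x)$, $j'=j(x/2)$ and $h=j-j'$. In view of \eqref{eq:PsiBinomial}, we may assume that $h\geq1$. Since $\binom k{\lceil0.9k\rceil}\leq2^{k/2}$, we have $j\leq\lceil0.9k\rceil$. From $y_{j-1}<x\leq2y_{j'}$, we get $p_{j-1}\geq p_{j'}/2$, and thus $p_j\geq p_{j'}/20$. For $k/2\leq i\leq0.95k$, the numbers $d_i:=\log(p_i/p_{i+1})=\log\frac{i+1}{k-i}$ are non-negative and satisfy $1/k\leq d_{i+1}-d_i\leq C/k$. Therefore
\[
\frac1k\binom h2\leq\sum_{i=j'}^{j-1}d_i\leq\log20,
\]
so that $h\leq C\sqrt k$. This in turn gives
\[
\log\frac{p_j}{p_{j+h}}=\sum_{i=j'}^{j-1}d_{i+h}\leq\log20+\frac{Ch^2}k\leq C.
\]
Hence $\P(j'\leq B<j)\leq hp_{j'}\leq Chp_{j+h}\leq C\P(B\geq j)$, and we conclude by \eqref{eq:PsiBinomial}.
\end{proof}

\subsection{On the contribution of further sites}

For $S\subseteq[k]$, let $F_S$ be the ordered \DAG{} on $[k+1]$ which is complete on $[k]$ and has $N_{k+1}=S$. By \eqref{eq:WClique}, we have $|M(F_S)|=k!\,(1+y_{|S|})$.

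\begin{lemma}\label{lem:SecondSite}
Let $S\subseteq[k]$ have size $s$ with $1\leq s\leq k-1$. For all $n>k$ and $x\in\mathbb R$,
\[
\P_n^{F_S}(Z\geq1+y_s+x)\leq C\Psi(x)+Ck^{-3}.
\]
\end{lemma}

\begin{proof}
Write $F=F_S$ and $S^+=S\cup\{k+1\}$. We first claim that
\begin{equation}\label{eq:WBound}
W_F(N)\leq2\,k!\,y_j\qquad\text{for all }N\neq S^+\text{ with }|N|=j\leq k.
\end{equation}
As $\ell_H(N)\leq j$, it suffices to show that $N$ is a family in at most $2\,j!\,(k-j)!$ members of $M(F)$. If $k+1$ is a sink, then $N$ must be an initial segment of the order on $[k]$, which leaves at most $j!\,(k-j)!$ members. By Lemma \ref{lem:Extension}, every other member is described by a linear order of $S^+$ and a linear order of $[k]\setminus S$. Its families are the non-empty initial segments of the first order, and the unions of $S$ with a non-empty initial segment of the second order. The number of such members with family $N$ is thus at most
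\[
\begin{cases}
j!\,(s+1-j)!\,(k-s)!&\text{if }N\subsetneq S^+,\\
(s+1)!\,(j-s)!\,(k-j)!&\text{if }S\subsetneq N\subseteq[k],
\end{cases}
\]
and zero otherwise. The two cases exclude each other. Both expressions are at most $j!\,(k-j)!$, because $l!\,m!\leq(l+m-1)!$ for $l,m\geq1$. This proves \eqref{eq:WBound}.

For $x\leq2^{-k}$, the lemma holds since $\Psi(x)\geq\frac14$. The case $x>2^{-k/2}$ follows from the case $x=2^{-k/2}$ by \eqref{eq:PsiUpper}. So let $2^{-k}\leq x\leq2^{-k/2}$, and use the expansion \eqref{eq:Expansion} with $b=k+1$. As $|M(F)|\leq2\,k!$, Lemma \ref{lem:Expansion} shows that $R\geq xk!/2$ has probability at most $Ck^42^{-k}$. Given $G-[k+1]$, the parent sets of the sites in $\mathcal S$ are uniform subsets of $[k+1]$. By Lemma \ref{lem:Sources} and Hoeffding's inequality, the probability that one of them equals $S^+$ or has more than $3k/4$ elements is at most $Ce^{-ck}$.

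Outside of these events, $Z\geq1+y_s+x$ and \eqref{eq:WBound} imply that some $v\in\mathcal S$ has $j\leq3k/4$ parents, where $y_j\geq x/(4\sigma)$. For $j\leq3k/4$, we have $\binom{k+1}j2^{-k-1}\leq2p_j$. By a union bound, \eqref{eq:Doubling} and Lemma \ref{lem:Sources}, such a site exists with probability at most
\[
2\,\E_n^F\Big[\sigma\,\Psi\Big(\frac x{4\sigma}\Big);\,\sigma\geq1\Big]\leq C\Psi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:GivenClique}]
Write $t=(1+\varepsilon)k!$ with $0<\varepsilon\leq k$. If $n=k+1$, then $Z$ has the law of $1+Y$ by \eqref{eq:WClique}, and there is nothing to show. Let $n\geq k+2$, so that
\[
\Phi_{n,k}(t)=\sum_{s=0}^kp_s\Psi(\varepsilon-y_s)\geq\Psi(\varepsilon).
\]
The lower bound follows from \eqref{eq:ZExpansion}, since $R\geq0$ and $\P_{n,k}(\sigma\geq2)\geq c$.

For the upper bound, we may assume by \eqref{eq:PsiLower} that $\varepsilon\geq2^{-k}$. Lemmas \ref{lem:Sources} and \ref{lem:Expansion}, together with \eqref{eq:PsiLower}, give
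\[
\P_{n,k}(\sigma>k)+\P_{n,k}(R\geq\varepsilon k!/2)\leq C2^{-k}+Ck^44^{-k}\varepsilon^{-1}\leq C\Psi(\varepsilon).
\]
Outside of these two events, $Z\geq1+\varepsilon$ implies that $Y_v\geq\varepsilon/(2k)$ for some $v\in\mathcal S$. Then $(1,\dots,k,v)$ is an ancestral copy of $F_S$ with $S=\pa_G(v)\neq\emptyset$. By Lemma \ref{lem:Transfer}, the remaining probability is at most
\[
C2^{-k}\sum_{S\colon y_{|S|}\geq\varepsilon/(2k)}\P_n^{F_S}(Z\geq1+\varepsilon)\leq C\sum_{s=0}^kp_s\Psi(\varepsilon-y_s)+Ck^{-3}\,\Psi\Big(\frac\varepsilon{2k}\Big).
\]
Here we used Lemma \ref{lem:SecondSite} for $S\neq[k]$, and $\Psi(\varepsilon-y_k)=1$ for $S=[k]$. Finally, $k^{-3}\Psi(\varepsilon/(2k))\leq2\cdot2^{-k}/\varepsilon\leq8\Psi(\varepsilon)$ by \eqref{eq:PsiUpper} and \eqref{eq:PsiLower}.
\end{proof}

\subsection{A gap in the likely class sizes}

The next lemma accounts for the flat parts of the tail.

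\begin{lemma}\label{lem:Gap}
For all $n\geq k$, we have $\P_{n,k}(2+\frac1k\leq Z<k+1)\leq Ck^{14}4^{-k}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Active} with $b=k$ and $j=2$, it suffices to show that $Z<2+\frac1k$ whenever $Z<k+1$ and some listing has at most one active site larger than $k$. If there is none, this follows from \eqref{eq:Inactive}. Otherwise, let $i$ be this site, so that $X_{i-1}\leq(1+k^{-4})k!$. We bound $X_i-X_{i-1}$, which is the sum of $\ell_H(N_i)$ over $H\in M(G_{i-1})$.

If $H$ branches at a site larger than $k$, then the order $H_k$ has at least two extensions to $M(G_{i-1})$. Since every order of $[k]$ has at least one, there are at most $2(X_{i-1}-k!)\leq2k^{-4}k!$ such members $H$. Each of them has $\ell_H(N_i)\leq\omega(G)\leq k$ by Lemma \ref{lem:Cliques}.

There are at most $k!$ other members. They arise from an order of $[k]$ by adding sinks, and none of their sites larger than $k$ is the head of a covered edge. If $N_i\not\subseteq[k]$, each of them thus has $\ell_H(N_i)\leq1$. If $N_i\subsetneq[k]$, they contribute at most $k!\,y_{|N_i|}\leq k!$ in total by \eqref{eq:WClique}. The case $N_i=[k]$ would give an ancestral $(k+1)$-clique, contradicting $Z<k+1$. Using \eqref{eq:Inactive} for the sites larger than $i$, we obtain
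\[
Z\leq(1+k^{-4})(2+k^{-4}+2k^{-3})<2+\frac1k.\qedhere
\]
\end{proof}

\section{The tail of the class size of a uniformly sampled \DAG}\label{sec:Proofs}

It remains to remove the conditioning on the clique. Let $2\leq k\leq n$, and let $\kappa$ be the number of ancestral $k$-cliques of $G$. Each of them gives exactly one ancestral copy of the complete ordered \DAG{} on $[k]$. By Lemma \ref{lem:Transfer}, every function $\phi$ which is invariant under relabeling thus satisfies
\begin{equation}\label{eq:Palm}
\E_n[\kappa\,\phi(G)]=q_{n,k}\,\E_{n,k}[\phi(G)].
\end{equation}
An ancestral $k$-clique is the family of its last site, and this site is the head of a covered edge. Under $\P_{n,k}$, it lies outside of $[k]$ unless the clique equals $[k]$. Since heads of covered edges are active in every listing, Lemma \ref{lem:Active} yields
\begin{equation}\label{eq:Kappa}
\E_{n,k}[\kappa]\leq1+Ck2^{-k}\qquad\text{and}\qquad\P_{n,k}(\kappa\geq3)\leq Ck^{14}4^{-k}.
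\end{equation}

\begin{lemma}\label{lem:Uncondition}
For all $2\leq k\leq n$ and $I\subseteq[1,\infty)$, we have
\[
q_{n,k}\,\E_{n,k}[\kappa^{-1};Z\in I]\leq\P_n(Z\in I)\leq q_{n,k}\big(\E_{n,k}[Z;Z\in I]+Ck4^{-k}\big).
\]
In particular,
\begin{equation}\label{eq:Factorials}
(1+Ck2^{-k})^{-1}q_{n,k}\leq\P_n(|M(G)|\geq k!)\leq(1+Ck^22^{-k})\,q_{n,k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Palm}, the left-hand side of the first claim equals $\P_n(Z\in I,\kappa\geq1)$. If $G$ is $k$-rooted, then at least $k!$ members of $M(G)$ have $\kappa\geq1$, so the sum of $\kappa Z$ over $M(G)$ is at least $|M(G)|$. Summing over classes, we get
\[
\P_n(Z\in I\text{ and $G$ is $k$-rooted})\leq\E_n[\kappa Z;Z\in I],
\]
and the upper bound follows from \eqref{eq:Palm} and Proposition \ref{pro:Rooted}. For \eqref{eq:Factorials}, take $I=[1,\infty)$, and use Jensen's inequality with \eqref{eq:Kappa} on the left and \eqref{eq:Mean} on the right.
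\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Exact}]
We may assume that $k$ is large. Lemmas \ref{lem:Gap} and \ref{lem:Uncondition} give
\begin{equation}\label{eq:Gap}
\P_n\Big(2+\frac1k\leq Z<k+1\Big)\leq Ck^{15}4^{-k}q_{n,k}\leq Ck^{15}2^{-k}q_{n,k+1}.
\end{equation}
Together with \eqref{eq:Factorials} for $k+1$, this proves \eqref{eq:Exact}. Let $\mathcal A$ be the event in the second statement, and note that $\mathcal A\subseteq\{|M(G)|\geq t\}$. We apply \eqref{eq:Palm}, \eqref{eq:Kappa} and \eqref{eq:Mean} to cliques of size $k+1$. By Markov's inequality,
\[
\P_n(\mathcal A)=q_{n,k+1}\,\P_{n,k+1}(\mathcal A)\geq(1-Ck^22^{-k/2})\,q_{n,k+1}.
\]
Dividing by \eqref{eq:Exact} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Note that $\Phi_{n,k}(t)\geq\P(B=k)=2^{-k}$. For $k$ below any fixed bound, the claim holds because the tail is at least $cq_{k+1}$ by \eqref{eq:Factorials}. Let $k$ be large. By \eqref{eq:Factorials} for $k+1$ and \eqref{eq:Gap}, we have $\P_n(Z\geq3)\leq C2^{-k}q_k$. Applying Lemma \ref{lem:Uncondition} to the possibly empty interval $[t/k!,3)$, and then Proposition \ref{pro:GivenClique}, we obtain
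\[
\P_n(|M(G)|\geq t)\leq3q_{n,k}\,\P_{n,k}(|M(G)|\geq t)+C2^{-k}q_k\leq Cq_k\Phi_{n,k}(t).
\]
In the other direction, Lemma \ref{lem:Uncondition}, \eqref{eq:Kappa} and Proposition \ref{pro:GivenClique} show that
\[
\P_n(|M(G)|\geq t)\geq\frac{q_{n,k}}2\Big(\P_{n,k}(|M(G)|\geq t)-Ck^{14}4^{-k}\Big)\geq c\,q_k\Phi_{n,k}(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Log}]
If $k!<t\leq(k+1)!$ and $t\leq n!$, then $k<n$, and Theorem \ref{thm:Main} gives
\[
\log\P_n(|M(G)|\geq t)=-\frac{\log2}2k^2+O(k).
\]
Since $k\sim\log t/\log\log t$, this is \eqref{eq:Log}. The claim on $\alpha$ follows, as the tail vanishes for $t>n!$.

For the moments, \eqref{eq:Factorials} implies that
\[
c\sup_{k\geq2}(k!)^\theta q_k\leq\sup_n\E_n\big[|M(G)|^\theta\big]\leq C\sum_{k\geq1}((k+1)!)^\theta q_k.
\]
On both sides, the logarithm of the $k^{\textup{th}}$ term is $\theta k\log k-\frac{\log2}2k^2+O(\theta k)$. The choice $k=\lceil\theta\log\theta/\log2\rceil$ gives the lower bound in \eqref{eq:Moments}. For large $\theta$, the terms with $k>\theta\log^2\theta$ are at most $e^{-k^2/4}$. For each of the remaining terms, the logarithm is at most
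\[
(1+o(1))\,k\theta\log\theta-\frac{\log2}2k^2\leq(1+o(1))\frac{(\theta\log\theta)^2}{2\log2},
\]
which gives the upper bound.
\end{proof}

\end{document}
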